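\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{ex*}{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The zero-type dichotomy for Bernoulli shifts from the zero--one law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kosloff's theorem that a non-singular Bernoulli
shift is zero-type unless its measure is equivalent to a stationary product
measure. The proof rests on the Cauchy--Schwarz inequality and Kolmogorov's
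zero--one law. It uses neither Kakutani's series criterion nor a division into
cases. We also identify the atomic measures which the statement has to exclude.
\end{abstract}

\maketitle

\subsection*{Introduction}

This note concerns the shift on $\{0,1\}^{\bbZ}$ with a non-singular product
measure $P=\prod_k P_k$. Such a system is zero-type when the powers of its
Koopman operator tend weakly to $0$. For infinite measure preserving
transformations the notion goes back to Hajian and Kakutani \cite{H-K}; see
also \cite{KrS}. Kosloff \cite[Theorem 3]{Kos} proved that the shift is
zero-type unless $P$ is equivalent to a stationary product measure. This applies,
for instance, to the type ${\rm III}$ shift of Hamachi \cite{Ham}.

The proof in \cite{Kos} uses Kakutani's criterion \cite{Kak} to express
non-singularity, equivalence and the zero-type property through series of
Hellinger distances. These series are then estimated by two different arguments,
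according to whether or not $P_k$ converges as $k\to-\infty$. Another route to
dichotomies of this kind is the theorem of Cornulier, Tessera and Valette
\cite{CTV} that certain cocycles are bounded or proper, which is used for Poisson
suspensions in \cite[Section 6]{DKR}. For Bernoulli shifts that route again
passes through Kakutani's criterion.

In Section 1 we prove the theorem with no series, infinite products or cocycles.
If the shift is not zero-type, we take a weak limit $Q$ of the measures
$P\circ T^n$ along times which witness this. Non-singularity makes $Q$
stationary, Cauchy--Schwarz shows that $Q$ is not singular to $P$, and the
zero--one law then makes it equivalent to $P$. The idea of comparing $P$ with a
limit of its translates on finitely many coordinates comes from
\cite[Lemma 4]{Kos}. Choosing the times first and the limit afterwards is what
removes the second, longer case.

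It is customary to take $P$ non-atomic, see \cite[Section 3.5]{DS}, although
\cite[Theorem 3]{Kos} does not say so explicitly. We assume only that the two
constant sequences are not atoms. In Section 2 we show that for every other $P$
the statement is trivial or false, so nothing is lost. There we also extend the
argument to measures which are not products.

\subsection*{Preliminaries}

Let $\bbX=\{0,1\}^{\bbZ}$ and $(Tw)_i=w_{i+1}$. A Borel probability $P$ on $\bbX$
is \emph{non-singular} if the measure $P\circ T(A):=P(TA)$ has the same null sets
as $P$. In that case we write $(T^n)'=d(P\circ T^n)/dP$. Let $\cA$ be the algebra
of sets which depend on finitely many coordinates. We use two textbook facts.
\begin{itemize}
\item For every finite Borel measure on $\bbX$, Borel sets can be approximated in
measure by sets of $\cA$. Hence the functions of finitely many coordinates are
dense in $L^1$.
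\item (Kolmogorov's zero--one law.) A Borel set which is invariant under changes
of finitely many coordinates has probability $0$ or $1$ for every product measure.
\end{itemize}

\subsection*{The Koopman operator and the zero-type property}

The Koopman operator $Uf=\sqrt{T'}\,f\circ T$ is unitary on $L^2(P)$, and
$U^nf=\sqrt{(T^n)'}\,f\circ T^n$.

\begin{defn*}
The shift is \emph{zero-type} if $\langle U^nf,g\rangle\to0$ as $n\to\infty$ for
all $f,g\in L^2(P)$. Equivalently, the maximal spectral type of $U$ is a Rajchman
measure.
\end{defn*}

Put
\[
\rho_n=\langle U^n1,1\rangle=\int\sqrt{(T^n)'}\,dP.
\]
Bounded functions are dense in $L^2(P)$ and satisfy
$|\langle U^nf,g\rangle|\le\|f\|_\infty\|g\|_\infty\,\rho_n$. So the shift is
zero-type if and only if $\rho_n\to0$.

\section{A Bernoulli shift which is not zero-type is stationary up to equivalence}

For a product measure $P=\prod_{k\in\bbZ}P_k$ write $p_k=P_k(\{1\})$. For
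$q\in[0,1]$ let $Q_q$ be the stationary product measure with $Q_q[w_0=1]=q$.
Since $T^n[w_k=1]=[w_{k-n}=1]$, the measure $P\circ T^n$ is the product measure
whose $k$-th marginal is $P_{k-n}$. If $P$ is non-singular and some $p_k$ equals
$0$ or $1$, the same identity shows that they all have that value. Thus a
non-singular product measure either has $0<p_k<1$ for all $k$, or is the point
mass at a constant sequence.

\begin{thm}\label{thm:main}
Let $P$ be a non-singular product measure on $\bbX$ with no atom at a constant
sequence. Then exactly one of the following holds:
\begin{enumerate}
\item[(a)] $P$ is equivalent to $Q_q$ for some $0<q<1$;
\item[(b)] the shift $(\bbX,P,T)$ is zero-type.
\end{enumerate}
In particular, the shift is mixing either with respect to an equivalent invariant
probability or in the non-singular sense.
\end{thm}

We need two lemmas. Both statements are known consequences of Kakutani's
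criterion, but they do not require it. The first is of Riemann--Lebesgue type. The
second is the qualitative part of Kakutani's theorem \cite{Kak}, with a standard
zero--one proof.

\begin{lem}\label{lem:slow}
If $P$ is a non-singular product measure, then $p_{k-1}-p_k\to0$ as $|k|\to\infty$.
\end{lem}

\begin{proof}
We have $\int w_kT'\,dP=p_{k-1}$ and $\int T'\,dP=1$, so
\[
p_{k-1}-p_k=\int(w_k-p_k)\,T'\,dP.
\]
If $h$ depends on finitely many coordinates, independence gives
$\int(w_k-p_k)h\,dP=0$ for all large $|k|$. Hence
$\limsup|p_{k-1}-p_k|\le\|T'-h\|_1$, which can be made arbitrarily small.
\end{proof}

\begin{lem}\label{lem:01}
Two product measures $P,Q$ on $\bbX$, all of whose marginals charge both symbols,
are either equivalent or mutually singular.
\end{lem}

\begin{proof}
If they are not equivalent, we may assume that $Q(N)=0<P(N)$ for some Borel set
$N$. Let $N^*$ be the union of the images of $N$ under the countably many maps
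which flip finitely many coordinates. These maps preserve $Q$-null sets, so
$Q(N^*)=0$. By the zero--one law, $P(N^*)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (a) holds, then $U$ fixes $\sqrt{dQ_q/dP}$, so (b) fails.

Suppose that (b) fails. Choose $\delta>0$ and $n_j\to\infty$ with
$\rho_{n_j}\ge\delta$, and pass to a subsequence along which $p_{-n_j}$ converges,
say to $q\in[0,1]$. By Lemma \ref{lem:slow}, $p_{k-n_j}\to q$ for every $k$.
Therefore $P(T^{n_j}C)\to Q_q(C)$ for every $C\in\cA$. By Cauchy--Schwarz,
\[
\delta\le\int_C\sqrt{(T^{n_j})'}\,dP+\int_{\bbX\setminus C}\sqrt{(T^{n_j})'}\,dP
\le\sqrt{P(T^{n_j}C)}+\sqrt{P(\bbX\setminus C)}.
\]
Letting $j\to\infty$ gives
\begin{equation}\label{eq:key}
\delta\le\sqrt{Q_q(C)}+\sqrt{P(\bbX\setminus C)}
\end{equation}
for $C\in\cA$, and then for every Borel set $C$ by approximation with respect to
$P+Q_q$. So $P$ and $Q_q$ are not mutually singular. As $Q_0$ and $Q_1$ are the
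point masses at the constant sequences, it follows that $0<q<1$. Lemma
\ref{lem:01} now gives (a).
\end{proof}

\begin{rem*}
In case (a), the proof of Lemma \ref{lem:slow} with $dQ_q/dP$ in place of $T'$
shows that $p_k\to q$ as $|k|\to\infty$. So the shift is zero-type whenever this
limit does not exist, and otherwise the limit is the only candidate for $q$. This
recovers the two cases treated in \cite[Lemmas 4 and 5]{Kos}.
\end{rem*}

\section{An atomic example and measures with a trivial tail}

Nothing in this section is needed for Theorem \ref{thm:main}.

\subsection{The atomic example}

The point mass at a constant sequence is itself a stationary product measure. For
all the other measures left out of Theorem \ref{thm:main}, the dichotomy fails.

\begin{prop}
Let $P$ be a non-singular product measure which has an atom at a constant sequence
and is not a point mass. Then the shift is not zero-type, and there is no
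$P$-equivalent invariant probability.
\end{prop}

\begin{proof}
Say the atom is the zero sequence $\mathbf 0$. Its indicator is a non-zero fixed
vector of $U$, so the shift is not zero-type. Since $0<p_0<1$, the sequence whose
only $1$ is at coordinate $0$ has mass $P(\{\mathbf 0\})\,p_0/(1-p_0)>0$. Its
orbit is infinite, so every invariant probability gives it mass $0$.
\end{proof}

\begin{ex*}
Take $p_k=2^{-|k|-1}$. By the Borel--Cantelli lemma, $P$ is carried by the
countable invariant set of sequences with finitely many $1$'s. Each of these is an
atom, because $\prod_k(1-p_k)>0$. Hence $P$ is non-singular and the proposition
applies to it.
\end{ex*}

\subsection{Measures with a trivial tail}

Let $S$ be a finite set. We use the same notation on $S^{\bbZ}$, and let $\cF_n$
be the $\sigma$-algebra generated by the coordinates $w_k$, $k\le n$. The role of
Lemma \ref{lem:slow} is now played by the classical principle that, when the tail
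is trivial, a change of density is not seen in remote coordinates; compare
\cite{BF} and \cite{KrS}. For finer results on invariant measures of conservative
Markov shifts, see \cite{AR}.

\begin{prop}
Let $P$ be a non-singular probability on $S^{\bbZ}$ for which $\bigcap_n\cF_n$ is
trivial. Then either the shift is zero-type or it has an invariant probability
which is absolutely continuous with respect to $P$.
\end{prop}

\begin{proof}
Suppose that $\rho_{n_j}\ge\delta>0$ with $n_j\to\infty$. By compactness we may
assume that $P(T^{n_j}C)\to Q(C)$ for all $C\in\cA$, where $Q$ is a Borel
probability. The derivation of \eqref{eq:key} applies unchanged, so $Q$ is not
singular to $P$.

If $C\in\cA\cap\cF_r$, then $T^nC\in\cF_{r-n}$. By the reverse martingale theorem,
\[
\left|P(T^{n+1}C)-P(T^nC)\right|=\left|\int_{T^nC}(T'-1)\,dP\right|
\le\left\|E(T'\mid\cF_{r-n})-1\right\|_1\longrightarrow0.
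\]
Hence $Q(TC)=Q(C)$ for all $C\in\cA$, and $Q$ is invariant. Since
$P\circ T\sim P$, uniqueness of the Lebesgue decomposition shows that the
$P$-absolutely continuous part of $Q$ is invariant too. This part is non-zero, and
we normalise it.
\end{proof}

\begin{thebibliography}{CTV}

\bibitem[AR]{AR} N. Avraham-Re'em, \emph{On absolutely continuous invariant
measures and Krieger-type of Markov subshifts}, arXiv:2004.05781.

\bibitem[BF]{BF} D. Blackwell and D. Freedman, \emph{The tail $\sigma$-field of a
Markov chain and a theorem of Orey}, Ann. Math. Statist. 35 (1964), 1291--1295.

\bibitem[CTV]{CTV} Y. de Cornulier, R. Tessera and A. Valette, \emph{Isometric
group actions on Banach spaces and representations vanishing at infinity},
Transform. Groups 13 (2008), 125--147.

\bibitem[DKR]{DKR} A. I. Danilenko, Z. Kosloff and E. Roy, \emph{Nonsingular
Poisson suspensions}, arXiv:2002.02207.

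\bibitem[DS]{DS} A. I. Danilenko and C. E. Silva, \emph{Ergodic theory:
nonsingular transformations}, updated version, arXiv:0803.2424.

\bibitem[H-K]{H-K} A. B. Hajian and S. Kakutani, \emph{Weakly wandering sets and
invariant measures}, Trans. Amer. Math. Soc. 110 (1964), 136--151.

\bibitem[Ham]{Ham} T. Hamachi, \emph{On a Bernoulli shift with non-identical
factor measures}, Ergodic Theory Dynam. Systems 1 (1981), 273--283.

\bibitem[Kak]{Kak} S. Kakutani, \emph{On equivalence of infinite product
measures}, Ann. of Math. 49 (1948), 214--224.

\bibitem[Kos]{Kos} Z. Kosloff, \emph{The zero-type property and mixing of
Bernoulli shifts}, Ergodic Theory Dynam. Systems 33 (2013), 549--559. Statements
and numbering are quoted from arXiv:1001.4261.

\bibitem[KrS]{KrS} U. Krengel and L. Sucheston, \emph{On mixing in infinite
measure spaces}, Bull. Amer. Math. Soc. 74 (1968), 1150--1155.

\end{thebibliography}

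\end{document}
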